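\documentclass[aps,prl,twocolumn,nofootinbib]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\begin{document}

\title{Exact sound dispersion and an upper limit on quantum damping in a two-dimensional Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The damping of sound in strongly interacting two-dimensional Fermi gases has been measured, but it has resisted controlled calculation because phonons in two dimensions remain strongly coupled at arbitrarily long wavelengths.
Here, we obtain the dispersion and damping of sound at zero temperature across the BEC-BCS crossover, to leading order in the wave vector $q$ and to all orders in the phonon interaction.
We find an undamped subsonic mode at every interaction strength, even where perturbation theory predicts that phonons decay, and give its spectral weight in closed form.
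Where the bare phonon curvature vanishes, this weight has the universal value $\pi/\cosh(\sqrt3\pi/2)\approx0.41$.
We also obtain the exact width of the decaying resonance, which has a finite maximum at the point where the golden rule diverges.
Finally, we prove an upper bound on the decay of the full sound amplitude that depends only on the equation of state.
It limits the zero-temperature damping rate divided by $q^2$ to order $(\hbar/m)\,q/k_\mathrm{F}$, far below $\hbar/m$, however strong the interactions.
\end{abstract}

\maketitle

Sound waves are among the few probes of a strongly correlated fluid that test its statics and its dynamics at the same time.
Their velocity follows from the equation of state (EOS), which for the two-dimensional Fermi gas is known from Quantum Monte Carlo calculations \cite{Shi2015}.
Their damping rate $\Gamma$ is a real-time quantity and is much harder to predict.
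For sound of wave vector $q$ in a 2D gas of fermions of mass $m$, Bohlen \textit{et al.}\ found that $D_s=\Gamma/q^2$ drops to $1.8(2)\,\hbar/m$ in the BEC-BCS crossover \cite{Bohlen2020}.
They interpreted this as a quantum limit $D_s\gtrsim\hbar/m$, supported by an estimate of the mean free path, and pointed out the lack of a quantitative theory for strong interactions and low temperatures.
Diffusivities of the same order have been observed for first and second sound in the unitary 3D gas \cite{Patel2020,Li2022,Yan2024}.

At low temperature the 2D Fermi gas is superfluid \cite{Sobirey2021}, and sound is damped by the interaction between phonons.
In the usual picture, a phonon splits into two if its dispersion is convex \cite{Beliaev1958} and is stable if it is concave.
The former is the case on the BEC side of the crossover and the latter on the BCS side \cite{VanLoon2023,Zhou2023}.
For a convex branch, Fermi's golden rule gives $\Gamma\propto q^3$ \cite{Chung2009,Castin2023}, with a coefficient that diverges where the curvature changes sign.
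Moreover, Castin, Serafin and Sinatra showed that in two dimensions higher orders in the phonon coupling are not suppressed at low energy, so that all of them are needed for a strongly interacting fluid \cite{Castin2023}.
They addressed this at nonzero temperature with classical field simulations and a heuristic resummation.
To our knowledge, no controlled result for strong interactions is available even at $T=0$.

Here, we provide such results for $T=0$.
We determine the lowest sound branch and its spectral weight [Eqs.\ (\ref{eq:branch}) and (\ref{eq:Z})], the damping rate that replaces the golden rule [Eq.\ (\ref{eq:Gamma})], and a bound on the decay of the sound amplitude in terms of the EOS [Eq.\ (\ref{eq:bound})].
We start from the long-wavelength phonon Hamiltonian, which we justify by the standard power counting of effective field theory, and make no further approximation.
Our results concern the damping caused by quantum fluctuations.
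They do not decide whether there is a bound on the hydrodynamic diffusivity, which is defined by taking $q\to0$ at fixed $T>0$.

We consider a homogeneous superfluid with mass density $\rho$, speed of sound $c$ and Gr\"uneisen parameter $u=\partial\ln c/\partial\ln\rho>-1$.
Its only gapless excitations are phonons, which are described by quantum hydrodynamics with the energy density $\rho v^2/2+e(\rho)$ and gradient corrections \cite{Landau1949,Castin2023}.
The quadratic terms give the bare dispersion $cq\,[1+\gamma(q\xi)^2/8]$, where $\xi=\hbar/mc$.
We treat the curvature $\gamma$, which contains all short-distance physics, as an arbitrary real parameter.
For a wave running along $x$ we have $v=c\,\delta\rho/\rho$.
Together with $e'''=(2u-1)c^2/\rho^2$, this gives the cubic energy density $(1+u)c^2\delta\rho^3/3\rho^2$.
We expand
\begin{equation}
\delta\rho=-\int_{p>0}\!dp\,\sqrt{\frac{\hbar\rho p}{4\pi c}}\,\big[b_p(y)e^{ipx}+\mathrm{h.c.}\big]
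\label{eq:modes}
\end{equation}
with $[b_p(y),b^\dagger_{p'}(y')]=\delta(p-p')\delta(y-y')$, and use $(p^2+k^2)^{1/2}\simeq p+k^2/2p$ for small transverse wave vectors $k$.
The Hamiltonian becomes $H=cP_x+\hbar cK/2$, where $P_x$ is the momentum and
\begin{align}
K={}&\int\!dy\,dp\,\Big[\frac1p\,\partial_yb_p^\dagger\,\partial_yb_p+Ap^3\,b_p^\dagger b_p\Big]\nonumber\\
&-\frac{\ell^{3/2}}{2}\int\!dy\,dp\,dp'\sqrt{pp'(p+p')}\nonumber\\
&\qquad\qquad\times\big(b^\dagger_{p+p'}b_pb_{p'}+\mathrm{h.c.}\big),
\label{eq:K}
\end{align}
with
\begin{equation}
A=\frac{\gamma\xi^2}{4},\qquad \ell^3=\frac{(1+u)^2\hbar}{\pi\rho c}.
\label{eq:ell}
\end{equation}

To see that nothing else contributes at leading order, we count $\partial_x\sim q$ and $\partial_y\sim q^2$, so that $\delta\rho\sim q^2$ by Eq.\ (\ref{eq:modes}).
A term in $H$ with $j$ factors of $\delta\rho$ or $v_x$ and $a$ derivatives along $x$ is then of order $q^{2j+a-3}$.
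Each replacement of $\partial_x$ by $\partial_y$ or of $v_x$ by $v_y$ costs another power of $q$, and by reflection symmetry such replacements come in pairs.
The three terms of $K$ are therefore all of order $q^3$, while quartic couplings and higher gradients start at $q^5$.
Processes at large angles, including those that create three phonons from the vacuum, have energy denominators of at least the order of $\hbar cq$ and can be treated perturbatively.
Apart from renormalizing $c$, $u$ and $\gamma$, they shift the frequency by terms of order $c\ell^3q^4$.
Hence $K$ determines the sound line for $q\to0$, on the frequency scale
\begin{equation}
\Omega=\frac{c\,\ell^2q^3}{24}.
\label{eq:Omega}
\end{equation}

A weak kick couples the ground state to the one-phonon state $|q\rangle$.
The ensuing density oscillation is proportional to $\mathrm{Im}[e^{-icqt}G(t)]$, with the amplitude
\begin{equation}
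G(t)=\langle q|e^{-iKct/2}|q\rangle .
\end{equation}
The Fourier transform of $e^{-icqt}G(t)$ is the normalized dynamic structure factor.
Since $\langle q|K|q\rangle=Aq^3$, the bare dispersion can be measured as the center of gravity of this line.

Equation (\ref{eq:K}) is the quantum Kadomtsev-Petviashvili (KP) Hamiltonian, which was introduced as a mathematical model by Kozlowski, Sklyanin and Torrielli \cite{Kozlowski2017}.
Like them, we make $x$ periodic with a length $L$.
Wave vectors are then multiples of $p_0=2\pi/L$, the symbol $\int dp$ stands for $p_0\sum_p$, and a state with total wave vector $q=Mp_0$ contains at most $M$ phonons.\footnote{The cubic term involves only the values of wave functions at coinciding $y$. Because $|\varphi(0)|^2\le\epsilon\|\varphi'\|^2+\|\varphi\|^2/\epsilon$ for all $\epsilon>0$, it is bounded as a quadratic form by an arbitrarily small fraction of the kinetic energy plus a constant. At fixed $M$, $K$ is thus self-adjoint and bounded below, and it extends to a holomorphic family of sectorial operators for all complex $A$ and $\ell^{3/2}$ \cite{Kato}.}
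Reference \cite{Kozlowski2017} solved the case $M=2$ and verified a Bethe ansatz for $M\le8$, leaving the bound states for $M>2$ open.
A higher conserved charge and the two-body problem in finite volume were treated in \cite{Paletta2026}.
Sound in an extended gas corresponds to $M\to\infty$ at fixed $q$.
We reach this limit by a direct construction that does not assume integrability.

We begin with the propagation of sound.
Let $\Psi_N(p_1,y_1;\dots;p_N,y_N)$ with $\sum_ip_i=q$ be the symmetric $N$-phonon components of a state with zero transverse momentum.
Its squared norm is $\sum_N\frac1{N!}\int|\Psi_N|^2$, where the integral runs over the independent $p_i$ and the relative coordinates.
The Hamiltonian acts as
\begin{align}
(K\Psi)_N={}&\sum_i\Big(-\frac{\partial_{y_i}^2}{p_i}+Ap_i^3\Big)\Psi_N\nonumber\\
&-\ell^{3/2}\sum_{i<j}\sqrt{p_ip_j(p_i+p_j)}\,\delta(y_{ij})\Psi_{N-1}^{(ij)}\nonumber\\
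&-\frac{\ell^{3/2}}2\sum_i\int_0^{p_i}\!\!dp\sqrt{p_ip(p_i-p)}\,\Psi_{N+1}^{(i,p)},
\label{eq:action}
\end{align}
where $y_{ij}=y_i-y_j$.
In $\Psi^{(ij)}_{N-1}$ the phonons $i$ and $j$ are merged, and in $\Psi_{N+1}^{(i,p)}$ phonon $i$ is split into $p$ and $p_i-p$, in both cases at the position $y_i$.
Our ansatz is modeled on McGuire's bound state of attractive bosons in one dimension \cite{McGuire1964}:
\begin{equation}
\Psi_N=\Big(\frac{\ell^{3/2}}{\lambda}\Big)^{N-1}\sqrt{\frac{p_1\cdots p_N}{q}}\;e^{-\frac\lambda2\sum_{i<j}p_ip_j|y_{ij}|}.
\label{eq:Psi}
\end{equation}

On this function, the kinetic term acts as multiplication by
\begin{equation}
\lambda\sum_{i<j}(p_i+p_j)\delta(y_{ij})-\frac{\lambda^2}4\sum_ip_i\sigma_i^2,
\label{eq:kin}
\end{equation}
where $\sigma_i=\sum_{j\ne i}p_j\,\mathrm{sgn}\,y_{ij}$.
At $y_i=y_j$ we have $\Psi^{(ij)}_{N-1}/\Psi_N=\lambda\ell^{-3/2}[(p_i+p_j)/p_ip_j]^{1/2}$, so the second line of Eq.\ (\ref{eq:action}) cancels the delta functions in Eq.\ (\ref{eq:kin}).
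To evaluate the remaining sum, we order the phonons as $y_1<\dots<y_N$ and set $S_i=p_1+\dots+p_i$.
Then $\sigma_i=S_i+S_{i-1}-q$ and
\begin{equation}
6p_i\sigma_i^2+2p_i^3=(2S_i-q)^3-(2S_{i-1}-q)^3,
\end{equation}
which telescopes to $\sum_ip_i\sigma_i^2=(q^3-\sum_ip_i^3)/3$.
Finally, the last line of Eq.\ (\ref{eq:action}) multiplies $\Psi_N$ by
\begin{equation}
-\frac{\ell^3}{2\lambda}\sum_i\int_0^{p_i}\!dp\,p(p_i-p)=-\frac{\ell^3}{12\lambda}\sum_i(p_i^3-p_0^2p_i).
\end{equation}
All dependence on the individual wave vectors is now contained in $\sum_ip_i^3$, with the coefficient $A+\lambda^2/12-\ell^3/12\lambda$.
This coefficient vanishes if
\begin{equation}
\lambda^3+3\gamma\xi^2\lambda=\ell^3,
\label{eq:cubic}
\end{equation}
which is the cubic that also governs the $M=2$ scattering matrix of \cite{Kozlowski2017}.
Each of its roots thus gives a solution of $K\Psi=E\Psi$ for every $M$, with
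\begin{equation}
E(\lambda)=-\frac{\lambda^2q^3}{12}+\frac{\ell^3p_0^2\,q}{12\lambda}.
\label{eq:E}
\end{equation}

For either sign of $\gamma$, Eq.\ (\ref{eq:cubic}) has exactly one positive root $\lambda_0$.
We parametrize it by $g=(\ell/\lambda_0)^3$, which satisfies
\begin{equation}
\frac{g-1}{g^{2/3}}=\frac{3\gamma\xi^2}{\ell^2}.
\label{eq:g}
\end{equation}
The left-hand side is increasing in $g$.
The BCS limit corresponds to $g\to0$, the BEC limit to $g\to\infty$, and the point in the crossover where $\gamma$ changes sign to $g=1$.

For $\lambda=\lambda_0$, the state $\Psi$ is normalizable and positive, which makes it the state of lowest energy at wave vector $q$.
To show this, we write a trial state as $\Phi_N=F_N\Psi_N$ and subtract the vanishing quantity $\langle|F|^2\Psi|K-E|\Psi\rangle$ from $\langle\Phi|K-E|\Phi\rangle$.
After an integration by parts, this leaves
\begin{align}
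&\langle\Phi|K-E|\Phi\rangle=\sum_N\frac1{N!}\int\Psi_N^2\sum_i\bigg[\frac{|\partial_{y_i}F_N|^2}{p_i}\nonumber\\
&\qquad+\frac{\ell^3}{2\lambda_0}\int_0^{p_i}\!dp\,p(p_i-p)\big|F_{N+1}^{(i,p)}-F_N\big|^2\bigg],
\label{eq:positive}
\end{align}
first for compactly supported $F_N$ and then by closure for all states of finite energy.
The right-hand side is nonnegative and vanishes only if all $F_N$ are equal to the same constant.
Thus $E(\lambda_0)$ is the bottom of the spectrum and is nondegenerate.
For $L\to\infty$, the sound line therefore begins with a sharp peak at
\begin{equation}
\omega_0=cq\Big[1-\frac{(\lambda_0q)^2}{24}\Big]=cq-\frac{\Omega}{g^{2/3}}.
\label{eq:branch}
\end{equation}
This branch is concave for every value of $\gamma$, so energy and momentum conservation forbid its decay into phonons at any angle.

The share of the line carried by this undamped mode is $Z=1/\|\Psi\|^2$, since $\Psi_1=1$.
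Ordering the coordinates removes the factor $1/N!$ from the norm and turns $\sum_{i<j}p_ip_j|y_{ij}|$ into $\sum_jS_j(q-S_j)(y_{j+1}-y_j)$.
We integrate over the $N-1$ spacings and set $S_j=p_0s_j$ to obtain
\begin{equation}
\frac MZ=\sum_Ng^{N-1}\!\!\sum_{0=s_0<\dots<s_N=M}\frac{\prod_{j=1}^N(s_j-s_{j-1})}{\prod_{j=1}^{N-1}s_j(M-s_j)}.
\end{equation}
This is the value $w_M$ found by iterating
\begin{equation}
w_s=s+g\sum_{0<r<s}\frac{(s-r)\,w_r}{r(M-r)}.
\end{equation}
Taking second differences gives
\begin{equation}
s(M-s)(w_{s+1}-2w_s+w_{s-1})=g\,w_s
\label{eq:difference}
\end{equation}
with $w_0=0$ and $w_1=1$.
As a function of $g$, $w_M$ is a polynomial of degree $M-1$ which equals $M$ at $g=0$.
It vanishes whenever $g$ is an eigenvalue of the operator in Eq.\ (\ref{eq:difference}) with the boundary conditions $w_0=w_M=0$.
In the basis $s^j(M-s)$ with $j=1,\dots,M-1$, this operator is triangular with diagonal entries $-j(j+1)$.
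These are therefore all the zeros, and
\begin{equation}
Z=\prod_{j=1}^{M-1}\frac{j(j+1)}{j(j+1)+g}\;\xrightarrow{M\to\infty}\;\frac{\pi g}{\cosh\big(\frac\pi2\sqrt{4g-1}\big)}.
\label{eq:Z}
\end{equation}
For the limit we have written $g=a(1-a)$ and used $\prod_{j\ge1}(j+a)(j+1-a)/[j(j+1)]=\sin(\pi a)/\pi g$.

The weight decreases smoothly with $g$ and never vanishes.
In particular, the sharp mode does not disappear when the bare dispersion turns convex.
At $\gamma=0$ it lies at $\omega_0=cq-\Omega$ and has the weight $Z=\pi/\cosh(\sqrt3\pi/2)\approx0.41$, independent of any other property of the fluid.
This is an exactly solvable, gapless instance of the avoided quasiparticle decay discussed in \cite{Verresen2019}.

We can test Eq.\ (\ref{eq:branch}) in the two limits of the crossover.
On the BCS side, $\lambda_0^2\to-3\gamma\xi^2$ and $Z\simeq1-g$, so that we recover the bare concave phonon.
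On the BEC side, $\lambda_0\to\ell^3/12A$ and the weight $Z\simeq2\pi g\,e^{-\pi\sqrt g}$ vanishes to all orders in the coupling $\ell^3$, which is why perturbation theory misses this mode.
Here, Eq.\ (\ref{eq:E}) reproduces the energy of the classical KP lump \cite{Manakov1977}, including its prefactor.\footnote{For the classical field $\varphi=\int dp\,(p/2\pi)^{1/2}(b_pe^{ipx}+\mathrm{c.c.})$ one has $q=\frac12\int\varphi^2$ and $K=\int[\frac12(\partial_x^{-1}\partial_y\varphi)^2+\frac A2(\partial_x\varphi)^2-\frac B6\varphi^3]$ with $B^2=2\pi\ell^3$. The lump is the stationary point $\varphi=(V/B)\,W(x\sqrt{V/A},\,yV/\sqrt A)$ of $K+Vq$, where $W(X,Y)=12\,\partial_X^2\ln(3+X^2+Y^2)$. From $\int W^2=96\pi$ we get $q=24A\sqrt V/\ell^3$, and integrating $dK/dq=-V$ gives $K=-(\ell^3/12A)^2q^3/12$.}
This lump is the nearly sonic limit of the Jones-Roberts soliton of a Bose condensate \cite{Jones1982}.
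The phonon of the BCS regime and the soliton of the BEC regime are thus one and the same branch, in analogy to the crossover between solitons and quasiparticles in 1D liquids \cite{Pustilnik2015}.

The damping of sound follows from the other two roots of Eq.\ (\ref{eq:cubic}), which obey $\lambda^2+\lambda_0\lambda+g\lambda_0^2=0$.
For $g\le1/4$ they are real and negative.
In this range $Z\ge\pi/4$, and the amplitude satisfies $|G(t)|\ge2Z-1>0.57$ at all times.
For $g>1/4$, the two roots are
\begin{equation}
\lambda_1=-\frac{\lambda_0}2\big(1+i\sqrt{4g-1}\big)
\end{equation}
and its complex conjugate.
We now show that $\lambda_1$ describes a resonance in the standard sense of an eigenvalue of the complex-scaled Hamiltonian \cite{Balslev1971,Simon1972}.
The dilation $y\to e^{i\vartheta}y$ of the relative coordinates leaves $|q\rangle$ unchanged.
It multiplies the kinetic term of $K$ by $e^{-2i\vartheta}$ and the cubic term by $e^{-i\vartheta/2}$.
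The scaled operator $K_\vartheta$ is hence $e^{-2i\vartheta}$ times the operator (\ref{eq:K}) with parameters $Ae^{2i\vartheta}$ and $\ell e^{i\vartheta}$.
Our verification of Eq.\ (\ref{eq:Psi}) was purely algebraic and applies to these parameters, with the root $\lambda_1e^{i\vartheta}$.
The resulting function is normalizable if $\mathrm{Re}(\lambda_1e^{i\vartheta})>0$, which holds for all $0<\vartheta<\pi/2$ with $\cot\vartheta<\sqrt{4g-1}$.
Thus $E(\lambda_1)$ is an eigenvalue of $K_\vartheta$, and its eigenvector has a nonzero overlap with $|q\rangle$.
Writing $cq+cE(\lambda_1)/2=\omega_1-i\Gamma/2$, we find for $L\to\infty$
\begin{equation}
\omega_1=cq+\Omega\,\frac{2g-1}{2g^{2/3}},\qquad
\Gamma=\Omega\,\frac{\sqrt{4g-1}}{g^{2/3}}.
\label{eq:Gamma}
\end{equation}

This resonance is the decaying phonon of perturbation theory.
Indeed, for $\gamma>0$, $\ell=0$ and finite $M$, the spectrum of $K_\vartheta$ consists of the simple eigenvalue $Aq^3$ and of rays that leave the real axis at the points $A\sum_ip_i^3<Aq^3$.
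The eigenvalue is isolated and so has a unique continuation to small $\ell$ \cite{Kato}.
Since $E(\lambda_1)\to Aq^3$ for $\ell\to0$, this continuation is $E(\lambda_1)$, which therefore sums the entire perturbation series for the phonon pole.
For $\gamma>0$ we can use Eq.\ (\ref{eq:g}) to write
\begin{align}
\Gamma&=\Gamma_\mathrm{GR}\sqrt{\Big(1-\frac1g\Big)\Big(1-\frac1{4g}\Big)},\nonumber\\
\Gamma_\mathrm{GR}&=\frac{(1+u)^2\,mc\,q^3}{12\pi\rho\sqrt{3\gamma}}.
\end{align}
The prefactor $\Gamma_\mathrm{GR}$ is precisely the golden-rule rate at $T=0$ \cite{Chung2009,Castin2023}, which is a second independent check of our solution.

The golden rule thus always overestimates the width, and its divergence at $\gamma=0$ is spurious.
The exact resonance continues through this point to negative $\gamma$.
As $d\ln\Gamma/dg=2/(4g-1)-2/3g$ has the sign of $1-g$ at fixed $\Omega$, we obtain the sharp bound
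\begin{equation}
\Gamma\le\sqrt3\,\Omega,
\label{eq:max}
\end{equation}
with equality exactly at $\gamma=0$.

In the strongly interacting regime the resonance is as broad as its distance from the sharp mode, so the decay of $G(t)$ is not exponential.
We therefore also derive a bound that holds for the full amplitude, whatever the line shape.
For $\mathrm{Re}\,z>0$ and finite $M$, the function $\langle q|e^{-zK}|q\rangle$ is entire in $\ell^{3/2}$ and hence equal to its Dyson series.
A diagram with $2r$ vertices has $r$ loops, since $K$ generates no vacuum diagrams.
We place its vertices at the times $z\tau_j$ with $0<\tau_1<\dots<\tau_{2r}<1$, and fix the $\tau_j$ and all longitudinal wave vectors.
The contribution of the diagram is then a product of three factors.
The vertices give $z^{2r}$ times a positive number.
The curvature term gives $e^{-zA(q^3-\Delta)}$, where $\Delta=\int_0^1d\tau\,(q^3-\sum_ip_i^3)$ lies in $[0,q^3]$ and the sum runs over the phonons present at $\tau$.
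The transverse loop integrals give
\begin{equation}
\int\!\frac{d^rk}{(2\pi)^r}\,e^{-zQ(k)},\qquad Q=\int_0^1\!d\tau\sum_i\frac{k_i^2}{p_i}.
\label{eq:Q}
\end{equation}
Because all $p_i$ are positive, the quadratic form $Q$ is positive definite, and this integral is $z^{-r/2}$ times a positive number.
Summing over diagrams, wave vectors and $\tau_j$, we arrive at
\begin{equation}
e^{zAq^3}\langle q|e^{-zK}|q\rangle=1+\sum_{r\ge1}z^{3r/2}\!\int\!d\nu_r(\Delta)\,e^{zA\Delta},
\label{eq:series}
\end{equation}
where the $\nu_r$ are positive measures on $[0,q^3]$ that depend on neither $z$ nor $A$.

We can bound these measures by setting $A=0$ and taking $z>0$.
In this case $\lambda_0=\ell$, so Eqs.\ (\ref{eq:E}) and (\ref{eq:positive}) give $K\ge-\ell^2q^3/12$ and thus
\begin{equation}
\sum_{r\ge1}z^{3r/2}\int d\nu_r\le e^{z\ell^2q^3/12}-1.
\end{equation}
For any real $A$, the series (\ref{eq:series}) consequently converges uniformly on bounded subsets of $\mathrm{Re}\,z\ge0$, and we may let $z\to ict/2$.
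The curvature then enters only through a phase, and we conclude that
\begin{equation}
\big|e^{iAq^3ct/2}\,G(t)-1\big|\le e^{\Omega t}-1
\label{eq:bound}
\end{equation}
for all $t\ge0$, all $\gamma$ and all $L$.
In particular, $|G(t)|\ge2-e^{\Omega t}$.
If the amplitude falls to $1/e$ at all, it does so at a time $t_e\ge\ln(2-1/e)/\Omega$.
The rate $\Gamma_e=2/t_e$, which for an exponential envelope coincides with the rate defined in \cite{Bohlen2020}, hence obeys $\Gamma_e\le4.1\,\Omega$.

Unlike the golden rule, these bounds require no knowledge of $\gamma$.
For a Fermi gas with density $n$ per spin state we have $\rho=2mn$ and $k_\mathrm{F}^2=4\pi n$.
In terms of the scaling function $f_\kappa=mc^2/E_\mathrm{F}$ measured in \cite{Bohlen2020}, where $E_\mathrm{F}=\hbar^2k_\mathrm{F}^2/2m$, Eqs.\ (\ref{eq:ell}) and (\ref{eq:Omega}) give
\begin{equation}
\frac{\Gamma_e}{q^2}\le4.1\,\frac{\Omega}{q^2},\qquad
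\frac{\Omega}{q^2}=\frac{(1+u)^{4/3}f_\kappa^{1/6}}{12\sqrt2}\,\frac{q}{k_\mathrm{F}}\,\frac\hbar m,
\label{eq:D}
\end{equation}
with $2u=1+\partial\ln f_\kappa/\partial\ln n$.
Degeneracy and strong interactions alone therefore do not enforce $\Gamma/q^2\gtrsim\hbar/m$.
On the contrary, they leave the damping below $(\hbar/m)q^2$ by a factor of order $q/k_\mathrm{F}$.

To put this into numbers, we note that $f_\kappa$ rises from $0$ to $1$ across the crossover and that $u\to1/2$ in both limits.
The experiment \cite{Bohlen2020} had $q/k_\mathrm{F}\approx0.03$.
At this wave vector, Eq.\ (\ref{eq:D}) yields $\Gamma_e/q^2<0.02\,\hbar/m$ for any $f_\kappa\le1$ and $u\le1$, about one percent of the measured value.
The observed damping thus cannot be attributed to zero-point fluctuations of the bulk fluid.
It must involve thermal excitations, the finite size of the box or the finite amplitude of the wave.
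A thermal origin is compatible with the reported conditions, $k_\mathrm{B}T\le0.1\,E_\mathrm{F}$ and $\hbar cq\lesssim0.04\,E_\mathrm{F}$.

In summary, we have determined the dispersion, weight and damping of long-wavelength sound in a 2D Fermi gas at zero temperature without expanding in the interaction.
A single cubic equation yields both an undamped branch, which connects the BCS phonon to the Jones-Roberts soliton, and the resonance that describes Beliaev decay.
At a given EOS the width of this resonance is largest where the bare curvature vanishes, and the EOS alone bounds the decay of the full amplitude.
Since we have used only quantum hydrodynamics, the same results apply to 2D Bose gases.

These predictions could be tested by Bragg spectroscopy, which has been applied to 2D Fermi gases \cite{Sobirey2022} and has resolved the curvature of the sound branch in 3D \cite{Biss2022}.
This calls for $\hbar cq\gg k_\mathrm{B}T$ and a gas that is wider than the transverse size $1/\lambda_0q^2$ of the state (\ref{eq:Psi}).
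On the theoretical side, the exact damping at $k_\mathrm{B}T\gtrsim\hbar cq$ \cite{Castin2023} remains open.
There, the absorption of thermal phonons makes the form $Q$ in Eq.\ (\ref{eq:Q}) indefinite, and a new argument is needed to extend our bound.

\end{document}
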